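# Bolgiano and Kraichnan scaling in two-dimensional Rayleigh–Taylor turbulence from exact inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bolgiano picture of two-dimensional Rayleigh–Taylor turbulence rests on a postulated equilibrium between buoyancy and inertia. We replace that postulate with inequalities proved from the Boussinesq equations, valid at any viscosity and for arbitrary perturbations of the interface. The main one bounds the horizontal thermal dissipation by the fifth-order velocity structure function, with no regularity assumed of the temperature. If this dissipation persists at large Reynolds number, then $\zeta_5^V\le3$, and $3/5$ is the only exponent with which the velocity can be self-similar down to the viscous scale. Persistent dissipation also forces the $t^2$ growth of the layer and Kraichnan's laws for the Nusselt and Reynolds numbers. Finally, for locally isotropic statistics, an intermittent temperature is incompatible with Bolgiano velocity scaling at all orders.

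---

Cold fluid lying above hot fluid is unstable, and the Rayleigh–Taylor (RT) instability eventually produces a turbulent layer that invades both. For two dimensions, Chertkov [1] predicted that fluctuations in this layer obey Bolgiano scaling. Celani, Mazzino and Vozella [2] observed this scaling numerically at low orders. They also found Kraichnan's law for the heat flux, and an intermittent temperature together with a velocity showing no measurable intermittency. Later simulations [3,4] confirmed the picture, although Ref. [3] could not exclude a small intermittency of the velocity (see [5] for a review).

The theoretical support has remained phenomenological. The exponents have been recovered by a scaling analysis of the Monin–Yaglom relation [6], and intermittency has been modelled by refined similarity hypotheses [7,8]. Rigorous work gives upper bounds on the growth of the layer [9] and weak solutions that attain them [10]. It also gives Onsager-type conditions for thermal dissipation [11,12]. Their rigidity statements use only the transport equation, so they involve the regularity of both fields and cannot single out Bolgiano's exponents.

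Write $\zeta_n^V$ and $\zeta_n^T$ for the exponents of the velocity and temperature structure functions of order $n$. In this Letter we show that:

*(i)* the "zeroth law" of thermal dissipation implies quadratic growth and Kraichnan scaling;

*(ii)* the zeroth law for horizontal gradients implies $\zeta_5^V\le3$, while a scaling range that reaches the viscous scale has $\zeta_2^V\ge6/5$, so that self-similarity selects the exponent $3/5$;

*(iii)* for locally isotropic statistics, $\zeta_{2n}^V\le n+\zeta_n^T$, so that temperature intermittency forces velocity intermittency.

These statements follow from three theorems that involve no statistical hypothesis. The zeroth law and the existence of power laws enter only in their corollaries, and we do not prove either. Some hypothesis of this kind is unavoidable, since a flat diffusing interface is an exact solution.

In terms of the buoyancy $b=\beta gT$ and the vorticity $\omega=\partial_xv_z-\partial_zv_x$, the Boussinesq equations read

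$$
\partial_tb+\mathbf v\cdot\nabla b=\kappa\Delta b,\qquad
\partial_t\omega+\mathbf v\cdot\nabla\omega=\nu\Delta\omega+\partial_xb, \tag{1}
$$

with $\nabla\cdot\mathbf v=0$ and $Pr=\nu/\kappa$. The domain is unbounded in $z$ and periodic in $x$, with arbitrary period $W$.

Let $B=\beta g\Theta$, where $\Theta$ is the temperature jump, and let $b_0=-\mathrm{sgn}(z)B/2$. The fluid starts from rest. The initial buoyancy satisfies $|b|\le B/2$ and equals $b_0$ outside a bounded strip, but is otherwise arbitrary. We consider the solution that is smooth for positive times and approaches $(\mathbf v,b)=(0,b_0)$ exponentially, with its derivatives, as $|z|\to\infty$. The maximum principle preserves $|b|\le B/2$.

Let us recall the phenomenology. It takes a layer of width $L\sim Bt^2$, a constant thermal flux $\delta_rv\,(\delta_rb)^2/r\sim B^2/t$, and the balance $\delta_rb\sim(\delta_rv)^2/r$ at every scale. Together these give

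$$
\delta_rv\sim B^{2/5}r^{3/5}t^{-1/5},\qquad \delta_rb\sim B^{4/5}r^{1/5}t^{-2/5}. \tag{2}
$$

We shall assume neither the growth law nor the balance.

Throughout, $\int$ without limits stands for $W^{-1}\iint dx\,dz$. The released potential energy, the kinetic energy and the amount of molecular mixing are

$$
P=\int z(b-b_0),\qquad K=\tfrac12\int|\mathbf v|^2,\qquad M=\int\big(B^2/4-b^2\big).
$$

With $F=\int v_zb$, they obey

$$
\dot P=F+\kappa B,\qquad \dot K=F-\nu\int\omega^2,\qquad \dot M=2\kappa\int|\nabla b|^2. \tag{3}
$$

We define the width $L$ by $P=BL^2/24$, which is exact for a linear mean profile. We observe the flow at a time $t$ when the layer is at its widest and has outgrown both the initial perturbation and pure diffusion:

$$
L(t')\le L(t)\equiv L\quad(t'\le t),\qquad P(t)\ge2P(0)+2\kappa Bt. \tag{4}
$$

Averages and norms are

$$
\langle f\rangle=\frac1{tL}\int_0^tdt'\int f,\qquad \|f\|_n=\langle|f|^n\rangle^{1/n}.
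$$

We set $U=\|\mathbf v\|_2$, $Re=UL/\nu$ and $G=\|\nabla b\|_2$. The thermal dissipation is $\epsilon=\kappa G^2$.

The symbol $\lesssim$ denotes an inequality up to a constant independent of the solution and of $W,B,\nu,\kappa,t$. The constant may depend on the order of the moments and, from Theorem 2 on, on $Pr$. The symbol $\asymp$ denotes a two-sided bound.

We begin with the growth of the layer. Let $c_\epsilon=\epsilon L/(B^2U)$ be the dimensionless thermal dissipation. The *zeroth law* states that $c_\epsilon$ stays bounded away from zero as $Re\to\infty$. This is the trend seen numerically [3,4].

**Theorem 1.** *Every solution satisfying (4) obeys*

$$
\frac{c_\epsilon^4}{1+Pr}\,Bt^2\ \lesssim\ L\ \lesssim\ Ut\ \lesssim\ Bt^2. \tag{5}
$$

The upper bounds are of the type proved in [9]. The new part is the lower bound. Its proof uses the enstrophy balance to limit viscous losses, as in [13].

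*Proof.* Since $P=\int|z||b-b_0|$, splitting at $|z|=L$ gives $\int|b-b_0|\lesssim BL$ at all times up to $t$. Hence $M\lesssim B^2L$, and (3) gives

$$
\epsilon\lesssim B^2/t. \tag{6}
$$

The horizontal mean of $v_z$ vanishes, so $F=\int v_z(b-b_0)\lesssim BL^{1/2}K^{1/2}$. We integrate $\dot K\le F$ in two ways, using $\int_0^tK\,dt'=tLU^2/2$ in the second:

$$
K^{1/2}\lesssim BL^{1/2}t,\qquad K^{3/2}\lesssim BL^{3/2}U^2t.
$$

The first bound gives $U\lesssim Bt$. By (3) and (4),

$$
BL^2\lesssim\int_0^tF\,dt'=K(t)+tL\nu\|\omega\|_2^2. \tag{7}
$$

The middle term is $\lesssim BLUt$ by the Cauchy–Schwarz inequality, whence $L\lesssim Ut$.

The enstrophy balance from rest gives $\nu\|\nabla\omega\|_2^2\le\|\omega\|_2G$. An integration by parts gives $\|\omega\|_2^2\le U\|\nabla\omega\|_2$. Therefore $\nu\|\omega\|_2^2\le(Pr\,U^4\epsilon)^{1/3}$.

Inserting this, (6) and the second bound on $K$ into (7), we find

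$$
BL^3\lesssim(1+Pr)\,U^4t^2.
$$

Finally, (6) says that $U\lesssim L/(c_\epsilon t)$. The lower bound in (5) follows. ∎

We now turn to the small scales. Let $[f]_n$ be the norm $\|f\|_n$ with times restricted to $t/2<t'<t$. With $\delta_{\mathbf a}f=f(\cdot+\mathbf a)-f$, define

$$
|f|_{n,r}=\sup_{|\mathbf a|\le r}[\delta_{\mathbf a}f]_n,\qquad V_n(r)=|\mathbf v|_{n,r},\qquad B_n(r)=|b|_{n,r}.
$$

Thus $V_n^n$ and $B_n^n$ are the structure functions.

An overbar denotes convolution with a fixed smooth, radial, nonnegative kernel of unit mass, rescaled to have support in $|\mathbf a|\le r$. We put $\tau(f,f')=\overline{ff'}-\bar f\,\bar f'$ and use the standard estimates [11,14]

$$
\begin{aligned}
&[f-\bar f]_n\le|f|_{n,r},\qquad [\nabla^j\bar f]_n\lesssim r^{-j}|f|_{n,r}\quad(j\ge1),\\
&[\nabla^j\tau(f,f')]_n\lesssim r^{-j}|f|_{n',r}|f'|_{n'',r}\quad(j\ge0),
\end{aligned}\tag{8}
$$

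where $1/n=1/n'+1/n''$. They follow by subtracting from each field its value at the point of evaluation and applying Hölder's inequality.

Fix a smooth time cutoff $0\le\chi\le1$, supported in $(t/2,t)$ and equal to one on the middle half of that interval, with $|\dot\chi|\lesssim1/t$. Put

$$
q=\partial_xb,\qquad Q=\|\chi^2q\|_2,\qquad X=\|\chi\omega\|_4,\qquad Y=\|\chi\omega\|_2.
$$

The horizontal thermal dissipation is $\epsilon_x=\kappa Q^2$, and the kinetic energy dissipation is $\epsilon_v=\nu Y^2$. By (1), the spatial $L^2$ norm of $\omega$ grows at a rate no larger than that of $q$. Since the flow starts from rest,

$$
Y\le\|\omega\|_2\le tG,\qquad Q\le G. \tag{9}
$$

Our main result is the following.

**Theorem 2.** *Every solution obeys*

$$
\frac{\epsilon_x^6}{\epsilon^5}\ \lesssim\ \int_0^{\sqrt{\nu t}}\frac{V_5(r)^5}{r^3}\,\frac{dr}r+\frac{\epsilon_v^{3/2}}{t^3\epsilon^{1/2}}, \tag{10}
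$$

*and, for every $r>0$,*

$$
Y\lesssim\frac{V_2(r)}r+\frac{r^2G}\nu. \tag{11}
$$

Inequality (10) is a one-sided counterpart of Kolmogorov's four-fifths law, with the fifth order in place of the third. No temperature increment appears in it.

*Proof.* The proof of (10) has two steps.

*Step 1: horizontal gradients require vorticity.* We show that

$$
Q^4\lesssim G^3\,(X^2+Y/t). \tag{12}
$$

The gradient $q$ satisfies

$$
\partial_tq+\mathbf v\cdot\nabla q=\kappa\Delta q-\partial_x\mathbf v\cdot\nabla b.
$$

Because $q$ is also the source of vorticity, the balance of $\int\omega q$ contains the positive term $\int q^2$. It also contains $(\nu+\kappa)\int\nabla\omega\cdot\nabla q$, which has no sign and is not small. We dominate this term by adding a convex function of $(\omega,q)$, modelled on the Bellman functions of Ref. [15].

For a constant $m>0$, let

$$
\mu=(q^2+m^4)^{1/4},\qquad\lambda=(\omega^4+\mu^4)^{1/4},\qquad\gamma=\frac{\nu\kappa}{(\nu+\kappa)^2}\le\frac14,
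$$

$$
E(\omega,q)=\frac{\mu^3-m^3}\gamma+\omega^2\lambda-\omega q.
$$

The first derivatives are

$$
E_\omega=2\omega\lambda+\frac{\omega^5}{\lambda^3}-q,\qquad E_q=\frac{3q}{2\gamma\mu}+\frac{\omega^2q}{2\lambda^3}-\omega.
$$

Using $|\omega|\le\lambda$ and $|q|^{1/2}\le\mu\le\lambda$, the second derivatives satisfy

$$
\begin{aligned}
E_{\omega\omega}&=2\lambda+\frac{7\omega^4}{\lambda^3}-\frac{3\omega^8}{\lambda^7}\ge2\lambda,\\
|E_{\omega q}|&=\Big|\frac{\omega q}{\lambda^3}\Big(1-\frac{3\omega^4}{2\lambda^4}\Big)-1\Big|\le2,\\
E_{qq}&=\frac3{2\gamma\mu}\Big(1-\frac{q^2}{2\mu^4}\Big)+\frac{\omega^2}{2\lambda^3}\Big(1-\frac{3q^2}{2\lambda^4}\Big)\ge\frac1{2\gamma\lambda}.
\end{aligned}
$$

Thus $4\nu\kappa E_{\omega\omega}E_{qq}\ge(\nu+\kappa)^2E_{\omega q}^2$. The dissipation of $E$,

$$
\nu E_{\omega\omega}|\nabla\omega|^2+(\nu+\kappa)E_{\omega q}\nabla\omega\cdot\nabla q+\kappa E_{qq}|\nabla q|^2,
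$$

is therefore nonnegative. Dropping it, we obtain

$$
\frac d{dt'}\int E+\int q^2\ \lesssim\ \int\Big[|\omega|\lambda|q|+\big(|q|^{1/2}+|\omega|\big)|\nabla\mathbf v||\nabla b|\Big].
$$

Multiply by $\chi^4$ and average, integrating the first term by parts in time. We use the bounds

$$
\lambda\le|\omega|+|q|^{1/2}+m,\qquad |E|\lesssim q^2/m+|\omega|^3+|\omega q|+m\omega^2.
$$

We also use the Calderón–Zygmund inequality $\|\chi\nabla\mathbf v\|_4\lesssim X$, whose constant is independent of $W$ by scaling. Hölder's inequality gives

$$
Q^2\lesssim X^2G+XQ^{1/2}G+mYG+\frac1t\Big(\frac{G^2}m+X^2Y+YG+mY^2\Big).
$$

If $Y=0$, then $Q=0$ by (1). Otherwise choose $m=(G/tY)^{1/2}$ and use (9):

$$
Q^2\lesssim X^2G+XQ^{1/2}G+G^{3/2}(Y/t)^{1/2}.
$$

One of the three terms on the right is $\gtrsim Q^2$. Since $Q\le G$, each case gives (12).

*Step 2: vorticity requires a rough velocity.* Let $R=\sqrt{\nu t}$, and let $\Sigma$ be the integral in (10). We show that

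$$
\nu X^6\lesssim G\,\Sigma. \tag{13}
$$

Multiply the vorticity equation by $\chi^4|\omega|\omega$ and average. By (9),

$$
\nu\langle\chi^4|\omega||\nabla\omega|^2\rangle\lesssim X^2G+X^2Y/t\lesssim X^2G. \tag{14}
$$

We next interpolate separately on each dyadic level of vorticity, in the spirit of Ref. [16]. For a parameter $k>0$ and $j\ge0$, put

$$
\lambda_j=2^{j+2}k/R^2,\qquad r_j=(k/\lambda_j)^{1/2}=2^{-j/2}R/2,\qquad A_j=\{\lambda_j/2\le|\omega|\le2\lambda_j\}.
$$

Multiplying $\omega^3$ by a smooth dyadic partition of unity gives functions $\varphi_j(\omega)$ supported in $A_j$ such that

$$
|\varphi_j|\lesssim\lambda_j^3,\qquad|\varphi_j'|\lesssim\lambda_j^2,\qquad \omega^4\le\lambda_0^2\omega^2+\sum_{j\ge0}\varphi_j(\omega)\,\omega.
$$

In the $j$th term, filter at scale $r_j$ and write $\omega=\bar\omega+\mathrm{curl}(\mathbf v-\bar{\mathbf v})$. An integration by parts gives

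$$
\int\varphi_j(\omega)\,\omega\lesssim\int_{A_j}\Big(\lambda_j^3|\bar\omega|+\lambda_j^2|\nabla\omega||\mathbf v-\bar{\mathbf v}|\Big).
$$

By Young's inequality, for any $\vartheta>0$ the integrand is at most

$$
\vartheta\lambda_j^4+k\lambda_j|\nabla\omega|^2+C_\vartheta\Big(\lambda_j^{-1}|\bar\omega|^5+\lambda_j^{3/2}k^{-5/2}|\mathbf v-\bar{\mathbf v}|^5\Big).
$$

By (8) and the choice of $r_j$, the average of the last bracket with weight $\chi^4$ is $\lesssim V_5(r_j)^5/(kr_j^3)$. Since $V_5$ is nondecreasing, these terms sum to $\lesssim\Sigma/k$. The sets $A_j$ have bounded overlap, so the terms $\vartheta\lambda_j^4$ can be absorbed on the left for small $\vartheta$. We arrive at

$$
X^4\lesssim k\langle\chi^4|\omega||\nabla\omega|^2\rangle+\Sigma/k+k^2Y^2/R^4.
$$

We may assume $X>0$. Take $k=c\nu X^2/G$. By (14) the first term on the right is $\lesssim cX^4$, and by (9) the last is at most $c^2X^4$. Both are absorbed if $c$ is a small constant. This proves (13).

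Cubing (12) and using (13) gives

$$
\frac{Q^{12}}{G^{10}}\lesssim\frac\Sigma\nu+\frac{Y^3}{t^3G}.
$$

Multiplication by $\kappa$ gives (10).

For (11), the enstrophy balance with weight $\chi^2$, together with (9), gives $\nu\|\chi\nabla\omega\|_2^2\lesssim YG$. Splitting $\omega$ into $\bar\omega$ and $\omega-\bar\omega$, we get

$$
Y\lesssim V_2(r)/r+r\|\chi\nabla\omega\|_2\lesssim V_2(r)/r+r(YG/\nu)^{1/2}.
$$

Young's inequality finishes the proof. ∎

To extract exponents, consider a sequence of flows and observation times satisfying (4), with fixed $Pr$ and $Re\to\infty$. Assume the zeroth law for horizontal gradients,

$$
\epsilon_x\ge c\,B^2U/L. \tag{15}
$$

This asks that horizontal gradients carry a fixed fraction of the anomalous dissipation, which is much weaker than isotropy. They are singled out because a horizontally uniform stratification exerts no torque.

From now on $c$ and $C$ denote positive constants that are fixed along the sequence, and we use units in which $L=U=1$. Theorem 1 and (6) then give

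$$
B\asymp t\asymp\epsilon\asymp\epsilon_x\asymp1,\qquad G\asymp Re^{1/2}.
$$

**Corollary 1.** *Assume (15). Suppose that $V_2(r)\le Cr^{h_2}$ and $V_5(r)\le Cr^{h_5}$ for all $r\le1$, with $0<h_2<1$. Let $\eta=Re^{-1/(1+h_2)}$ be the scale at which the local Reynolds number is one.*

*(a) Then $h_5\le3/5$.*

*(b) If the second-order law is attained at $\eta$, meaning that $\|\chi\,\delta_{\mathbf a}\mathbf v\|_2\ge c\eta^{h_2}$ for some $|\mathbf a|\le\eta$, then $h_2\ge3/5$.*

*(c) If moreover $h_2=h_5$, then both equal $3/5$, $\eta=Re^{-5/8}$ and $\epsilon_v\asymp Re^{-1/2}$.*

*(d) Suppose in addition that $B_2(r),B_{5/2}(r)\le Cr^s$ for $r\le1$, and that $B_2(\eta)\ge c\eta^s$. Then $s=1/5$, and*

$$
V_5(r)\asymp r^{3/5},\qquad B_{5/2}(r)\asymp r^{1/5}\qquad(C\eta\le r\le c).
$$

*Proof.* Choosing $r^{3-h_2}=Re^{-3/2}$ in (11) gives

$$
Y\lesssim Re^{\frac{3(1-h_2)}{2(3-h_2)}},\qquad\epsilon_v\lesssim Re^{-\frac{2h_2}{3-h_2}}. \tag{16}
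$$

The last term of (10) therefore tends to zero. If $h_5>3/5$, the integral in (10) is $\lesssim Re^{-(5h_5-3)/2}$ and tends to zero as well. This contradicts (15) and proves (a).

Under the hypothesis of (b), the bound $\|\chi\,\delta_{\mathbf a}\mathbf v\|_2\le|\mathbf a|Y$ gives $Y\gtrsim Re^{(1-h_2)/(1+h_2)}$. Comparison with (16) requires $2(3-h_2)\le3(1+h_2)$, that is, $h_2\ge3/5$. At $h_2=3/5$ the two bounds on $Y$ coincide, which gives (c).

For (d), the bound $B_2(\eta)\le\eta G\lesssim\eta^{1/5}$ gives $s\ge1/5$. For the converse we use the argument of Ref. [11]. Subtracting the variance balance of $\bar b$ from that of $b$ gives

$$
\frac12\frac d{dt'}\int\tau(b,b)+\kappa\int|\nabla b|^2=\kappa\int|\nabla\bar b|^2-\int\nabla\bar b\cdot\tau(\mathbf v,b).
$$

Averaging with weight $\chi^4$ and using (8), we obtain

$$
\epsilon_x\lesssim\frac{V_5B_{5/2}^2}r+\Big(\frac\kappa{r^2}+\frac1t\Big)B_2^2. \tag{17}
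$$

Letting $Re\to\infty$ and then $r\to0$ gives $s\le1/5$. With $s=1/5$, the second term of (17) is $\lesssim(\eta/r)^{8/5}+r^{2/5}$, which is small for $C\eta\le r\le c$. In that range $V_5B_{5/2}^2\gtrsim r$, so both upper bounds are attained. ∎

With dimensions restored, (d) is the prediction (2), and (c) reads

$$
\eta\asymp\nu^{5/8}B^{-1/4}t^{1/8},\qquad\epsilon_v\asymp B\nu^{1/2}t^{-1/2}.
$$

These are the laws measured in Ref. [4]. Parts (a)–(c) allow the temperature to be arbitrarily intermittent. Parts (a) and (b) allow an intermittent velocity too, and give

$$
\zeta_5^V/5\ \le\ 3/5\ \le\ \zeta_2^V/2.
$$

Let us now consider higher orders. We measure horizontal temperature differences at scale $r$ by

$$
H_n(r)=r\|\chi\,\partial_x\bar b\|_n.
$$

The next theorem proves one half of the buoyancy–inertia balance at every order.

**Theorem 3.** *Let $n\ge2$ and $2/n_1+1/n_2=2/n$, with $n_1,n_2\ge1$ and $n_2=\infty$ allowed. Every solution obeys, for every $r>0$,*

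$$
H_n^2\ \lesssim\ \frac{V_{n_1}^2B_{n_2}}r+\Big(\frac{\nu+\kappa}{r^2}+\frac1t\Big)V_nB_n. \tag{18}
$$

*Proof.* With $D=\partial_t+\bar{\mathbf v}\cdot\nabla$, the filtered equations are

$$
\begin{aligned}
D\bar\omega&=\bar q+\nu\Delta\bar\omega-\mathrm{curl}\,\mathrm{div}\,\tau(\mathbf v,\mathbf v),\\
D\bar q&=\kappa\Delta\bar q-\partial_x\bar{\mathbf v}\cdot\nabla\bar b-\partial_x\,\mathrm{div}\,\tau(\mathbf v,b).
\end{aligned}
$$

They imply the identity

$$
|\bar q|^n=D\big(\bar\omega|\bar q|^{n-2}\bar q\big)-|\bar q|^{n-2}\Big[\bar q\,(D\bar\omega-\bar q)+(n-1)\,\bar\omega\,D\bar q\Big].
$$

Multiply by $\chi^n$ and average. Since $\bar{\mathbf v}$ is incompressible, the first term on the right contributes only through $\dot\chi$. Hence $\|\chi\bar q\|_n^n\lesssim\langle|\chi\bar q|^{n-2}\chi\mathcal R\rangle$, where

$$
\begin{aligned}
\mathcal R={}&|\bar q|\big(|\nabla^2\tau(\mathbf v,\mathbf v)|+\nu|\Delta\bar\omega|+|\bar\omega|/t\big)\\
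&+|\bar\omega|\big(|\nabla\bar{\mathbf v}||\nabla\bar b|+|\nabla^2\tau(\mathbf v,b)|+\kappa|\Delta\bar q|\big).
\end{aligned}
$$

Hölder's inequality gives $\|\chi\bar q\|_n^2\lesssim[\mathcal R]_{n/2}$. By (8), the three cubic terms of $\mathcal R$ contribute $\lesssim V_{n_1}^2B_{n_2}/r^3$. The other three contribute $\lesssim[(\nu+\kappa)r^{-4}+t^{-1}r^{-2}]V_nB_n$. Multiplying by $r^2$ gives (18). ∎

**Corollary 2.** *Assume (15), and let $n\ge2$, $s\ge0$ and $h\le1$. Suppose that, at each of a sequence of scales $r\to0$ and for all large enough $Re$,*

$$
B_n(r)\le Cr^s,\qquad H_n(r)\ge cr^\sigma,\qquad V_n(r)\le Cr^h.
$$

*Then $h\le1/2+\sigma$. If also $V_{2n}(r)\le Cr^h$, then $2h\le1+2\sigma-s$.*

*Proof.* Apply (18) with $(n_1,n_2)=(n,\infty)$, using $B_\infty\le B$, and then with $(n_1,n_2)=(2n,n)$. As $Re\to\infty$ we get, respectively,

$$
r^{2\sigma}\lesssim r^{2h-1}+r^{h+s},\qquad r^{2\sigma}\lesssim r^{2h-1+s}+r^{h+s}.
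$$

In both cases the first term on the right dominates as $r\to0$. ∎

Suppose that $\zeta_n^V/n$ is nonincreasing, as usual. Suppose also that horizontal differences have the same exponent as generic ones, $\sigma=s=\zeta_n^T/n$, which is the form of local isotropy we need. Corollary 2 then reads

$$
\zeta_{2n}^V\le n+\zeta_n^T,\qquad\zeta_n^V\le n/2+\zeta_n^T. \tag{19}
$$

The first inequality and $\zeta_5^V\le3$ are one-sided versions of the equalities that refined similarity postulates [7,8].

By (19), a velocity with $\zeta_n^V=3n/5$ at all orders would force $\zeta_n^T\ge n/5$ for all $n\ge2$, leaving no room for anomalous temperature exponents. The values $\zeta_4^T\simeq0.6$ and $\zeta_6^T\simeq0.7$ reported in Ref. [2] instead require

$$
\zeta_8^V\le4.6,\qquad\zeta_{12}^V\le6.7,
$$

against Bolgiano's $4.8$ and $7.2$. These orders lie beyond the sixth, the highest accessible in that work.

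If the temperature exponents saturate at $\zeta_\infty^T$, the second inequality in (19) excludes Bolgiano velocity scaling for every $n>10\,\zeta_\infty^T$. Reference [4] finds $\zeta_\infty^T=0.78\pm0.15$. Given these temperature statistics, the velocity intermittency left open in Ref. [3] must be present.

We conclude with the heat flux. Let $Ra=BL^3/(\nu\kappa)$. The instantaneous Nusselt number is $1+F/(\kappa B)=\dot P/(\kappa B)$, and we denote by $Nu$ its mean over $[0,t]$.

**Corollary 3.** *Assume (4), $c_\epsilon\ge c$ and $Pr\le C$. Then, with constants depending only on $c$ and $C$,*

$$
Nu\asymp(Ra\,Pr)^{1/2},\qquad Re\asymp(Ra/Pr)^{1/2}.
$$

*Proof.* By (4), $Nu=[P(t)-P(0)]/(\kappa Bt)\asymp L^2/(\kappa t)$. Theorem 1, whose constants do not depend on $Pr$, gives $t\asymp(L/B)^{1/2}$ and $U\asymp(BL)^{1/2}$. Substitution gives both laws. ∎

Kraichnan's scaling [17], including its dependence on $Pr$ for bounded $Pr$, thus follows in two-dimensional RT flow from the thermal zeroth law alone. Bolgiano's scaling follows from the horizontal form of that law and from self-similarity up to the fifth order. Proving the zeroth law for typical perturbations remains open, as does deciding whether the bounds (19) are attained.
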